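\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\dimMl}{\underline{\dim}_{\mathrm M}}
\newcommand{\dimMu}{\overline{\dim}_{\mathrm M}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}

\begin{document}


\title[Non-subharmonic Hausdorff dimension]{A short proof that Hausdorff
dimension need not be subharmonic under holomorphic motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

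\begin{abstract}
Ransford and Younsi found a holomorphic motion whose Hausdorff and lower
Minkowski dimensions are not subharmonic, and determined these dimensions
together with the packing and upper Minkowski dimensions. We give a short
proof of their theorem. Our motion is built from a polygonal spiral, chosen
so that the extreme rates of contraction are attained exactly. All four
dimensions can then be read off from the natural covers and the Cantor
function.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Throughout, $\mD$ is the open unit disk in $\mC$. The symbols $\dimH$,
$\dimP$, $\dimMl$ and $\dimMu$ stand for Hausdorff, packing, lower Minkowski
and upper Minkowski dimension.

\begin{definition}
A map $f:\mD\times A\to\mC$ is a \emph{holomorphic motion} of the set
$A\subset\mC$ if it is holomorphic in the first variable, injective in the
second, and satisfies $f(0,x)=x$ for $x\in A$. We put
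$A_\lambda:=f(\lambda,A)$.
\end{definition}

\begin{definition}
A function $\mD\to[0,\infty)$ is \emph{inf-harmonic} if it is the pointwise
infimum of some family of harmonic functions.
\end{definition}

Fuhrer, Ransford and Younsi \cite{FRY} showed that, if $A$ is bounded, then
each of $\dimP(A_\lambda)$ and $\dimMu(A_\lambda)$ either vanishes identically
or has an inf-harmonic reciprocal. Both are therefore subharmonic. The
corresponding question for $\dimH$ \cite[Question~11.1]{FRY} was settled by
the following theorem from \cite{RY}.

\begin{theorem}[Ransford--Younsi]\label{T:main}
Let $M(\lambda):=\max\{|\Re\lambda|,|\Im\lambda|\}$. Some compact set
$A\subset\mC$ admits a holomorphic motion such that, for every
$\lambda\in\mD$,
\begin{align}
 \dimH(A_\lambda)=\dimMl(A_\lambda)&=\frac1{3+M(\lambda)},\label{E:main1}\\
 \dimP(A_\lambda)=\dimMu(A_\lambda)&=\frac1{3-M(\lambda)}.\label{E:main2}
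\end{align}
Thus $\dimH(A_\lambda)$ and $\dimMl(A_\lambda)$ have a strict maximum at $0$.
They are not subharmonic, and their reciprocals are not inf-harmonic.
\end{theorem}

Our purpose is to give a simpler proof. As in \cite{RY}, the set $A_\lambda$
consists of the subsums of a series $\sum_n 2^{-3n-\lambda S(n)}$. We make two
changes.

The first is the choice of $S$. In \cite{RY} the \emph{increments} of $S$ are
prescribed: they equal $1,i,-1,-i$ on blocks of factorial length. The averages
$S(n)/n$ approach these four values only in the limit, and the proof goes
through an asymptotic lemma and general $\liminf$ and $\limsup$ formulas for
the dimensions. We prescribe the \emph{values} $S(4^k)=(4i)^k$ and interpolate
linearly. The increments now lie outside the unit disk, but this does no harm,
and $S(n)/n$ equals each of $1,i,-1,-i$ infinitely often. The asymptotic lemma
and the general formulas are no longer needed.

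The second is that we prove only four one-sided bounds, each directly at the
critical exponent. The two upper bounds come from counting the natural covers,
and the two lower bounds from mapping $A_\lambda$ onto $[0,1]$. This dispenses
with the product measure, the mass distribution principle and the two-sided
covering estimates of \cite{RY}.

The set $A$, the form of the series and the separation estimate are taken from
\cite{RY}, and our packing argument is a version of theirs. The use of the
Cantor function to bound Hausdorff dimension from below is classical. Sets of
subsums were studied by Mor\'an \cite{Mo}, and formulas for their Hausdorff
and packing dimensions appear in \cite{HMZ}. We rely on none of these results,
only on two standard facts about bounded sets $E\subset\mC$: the inequality
$\dimH(E)\le\dimMl(E)$, and Tricot's formula
\begin{equation}\label{E:tricot}
 \dimP(E)=\inf\Bigl\{\sup_{j\ge1}\dimMu(E_j):E=\bigcup_{j\ge1}E_j\Bigr\}
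\end{equation}
(\cite{Tr}, \cite[Theorem~2.7.1]{BP}), which includes $\dimP(E)\le\dimMu(E)$.

\section{Construction}\label{S:constr}

Let $S:[1,\infty)\to\mC$ be the function that is affine on each interval
$[4^k,4^{k+1}]$ and satisfies
\[
 S(4^k)=(4i)^k\qquad(k\ge0).
\]
Let $A$ be the compact set of all numbers $\sum_{n\ge1}\varepsilon_n8^{-n}$
with digits $\varepsilon_n\in\{0,1\}$. The digits of such a number are unique,
and we define
\begin{equation}\label{E:motion}
 f\Bigl(\lambda,\sum_{n\ge1}\varepsilon_n8^{-n}\Bigr)
 :=\sum_{n\ge1}\varepsilon_n2^{-3n-\lambda S(n)}.
\end{equation}
For a given $\lambda\in\mD$, we abbreviate
\[
 a:=3-M(\lambda),\qquad b:=3+M(\lambda),\qquad
 \ell_n:=2^{-3n-\Re(\lambda S(n))}.
\]

\begin{lemma}\label{L:scales}
Let $\lambda\in\mD$.
\begin{enumerate}[\normalfont(i)]
\item We have $2^{-bn}\le\ell_n\le2^{-an}$ for all $n\ge1$, and each of these
inequalities is an equality for infinitely many $n$.
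\item We have $\ell_{n+1}\le\frac25\ell_n$, and hence
$\sum_{j>n}\ell_j\le\frac23\ell_n$, for all $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At $t=4^k$ we have $\Re(\lambda S(t))=t\Re(i^k\lambda)$, and
$\Re(i^k\lambda)$ runs periodically through $\pm\Re\lambda$ and
$\pm\Im\lambda$. So the inequalities
\[
 -M(\lambda)t\le\Re(\lambda S(t))\le M(\lambda)t
\]
hold at the points $t=4^k$, each with equality for infinitely many $k$. They
persist between these points, where all three members are affine.

(ii) Every slope of $S$ has modulus $|4i-1|/3\le5/3$. Therefore
$\ell_{n+1}/\ell_n\le2^{-3+5/3}=16^{-1/3}<2/5$.
\end{proof}

By (i), $\ell_n\le4^{-n}$, so the series \eqref{E:motion} converges uniformly
and is holomorphic in $\lambda$. Clearly $f(0,x)=x$. If $z,w$ are the values
of \eqref{E:motion} for two digit sequences that first differ in position $m$,
then (ii) gives
\begin{equation}\label{E:sep}
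 |z-w|\ge\ell_m-\sum_{j>m}\ell_j\ge\ell_m/3.
\end{equation}
Hence $f$ is a holomorphic motion, and we may speak of the digits of a point
of $A_\lambda$. In the next two sections $\lambda$ is fixed.

\section{Lower and upper Minkowski dimensions}\label{S:upper}

Here we establish the upper bounds
\begin{equation}\label{E:upper}
 \dimMl(A_\lambda)\le1/b,\qquad \dimMu(A_\lambda)\le1/a.
\end{equation}
Let $N_\delta(E)$ be the least size of a cover of $E$ by sets of diameter at
most $\delta$, so that $\dimMl(E)$ and $\dimMu(E)$ are the lower and upper
limits of $\log N_\delta(E)/\log(1/\delta)$ as $\delta\to0$.

Sorting points by their first $n$ digits splits $A_\lambda$ into $2^n$ sets,
each of diameter at most $\ell_n$ by Lemma~\ref{L:scales}(ii). Thus
\begin{equation}\label{E:cover}
 N_\delta(A_\lambda)\le2^n\qquad(\delta\ge\ell_n).
\end{equation}
Taking $\delta=\ell_n=2^{-bn}$, as we may for infinitely many $n$, gives the
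first bound. For any $\delta\in(0,1)$, the least $n$ with $2^{-an}\le\delta$
satisfies $\ell_n\le\delta$ and $2^n\le2\delta^{-1/a}$. This gives the second.

\section{Hausdorff and packing dimensions}\label{S:lower}

Here we establish the matching lower bounds
\begin{equation}\label{E:lower}
 \dimH(A_\lambda)\ge1/b,\qquad \dimP(A_\lambda)\ge1/a.
\end{equation}
Let $\beta$ be the Cantor function, which sends the point of $A_\lambda$ with
digits $(\varepsilon_n)$ to $\sum_{n\ge1}\varepsilon_n2^{-n}$. It maps
$A_\lambda$ onto $[0,1]$. Writing $|\cdot|^*$ for Lebesgue outer measure, we
therefore have
\begin{equation}\label{E:length}
 \sum_{j\ge1}|\beta(E_j)|^*\ge1
 \qquad\text{whenever } A_\lambda=\bigcup_{j\ge1}E_j.
\end{equation}

If the digits of $z,w\in A_\lambda$ first differ in position $m$, then
Lemma~\ref{L:scales}(i) and \eqref{E:sep} yield
\[
 |\beta(z)-\beta(w)|\le2\cdot2^{-m}\le2\ell_m^{1/b}\le2(3|z-w|)^{1/b}
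 \le3|z-w|^{1/b},
\]
the last step because $b\ge3$. So \eqref{E:length} implies
$\sum_j(\diam E_j)^{1/b}\ge1/3$ for every countable cover of $A_\lambda$. This
proves the first bound.

For the second, let $A_\lambda=\bigcup_{j\ge1}E_j$. By \eqref{E:length},
$c:=|\beta(E_j)|^*>0$ for some $j$. Take any of the infinitely many $n$ with
$\ell_n=2^{-an}$, and put $\delta:=\ell_n/4$. By \eqref{E:sep}, points of
$A_\lambda$ within distance $\delta$ of each other share their first $n$
digits, so their images under $\beta$ differ by at most $2^{-n}$. Hence
\[
 N_\delta(E_j)\ge c\,2^n=c\,(4\delta)^{-1/a}.
\]
Thus $\dimMu(E_j)\ge1/a$, and \eqref{E:tricot} gives the second bound.

\section{Concluding remarks}

Since $\dimH\le\dimMl$ and $\dimP\le\dimMu$, the bounds \eqref{E:upper} and
\eqref{E:lower} prove \eqref{E:main1} and \eqref{E:main2}. As $M(0)=0$ and
$M>0$ elsewhere, $1/(3+M)$ has a strict maximum at $0$ and is not subharmonic.
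Likewise $3+M$ violates the super-mean-value inequality at $0$, which every
infimum of harmonic functions obeys. The proof of Theorem~\ref{T:main} is
complete.

The argument also shows that the Hausdorff measure of $A_\lambda$ in its own
dimension satisfies
\[
 1/3\le\cH^{1/b}(A_\lambda)\le1\qquad(\lambda\in\mD).
\]
The lower bound was obtained in Section~\ref{S:lower}, and the upper bound
comes from the covers in \eqref{E:cover} with $\ell_n=2^{-bn}$.

Finally, the polygonal spiral may be replaced by the logarithmic spiral
$S(t)=t^{1+i}$, which gives the motion
\[
 \sum_{n\ge1}\varepsilon_n8^{-n}\longmapsto
 \sum_{n\ge1}\varepsilon_n2^{-3n-\lambda n^{1+i}}.
\]
Here $|S'|=\sqrt2<5/3$, and $\Re(\lambda S(t))/t$ oscillates between
$-|\lambda|$ and $|\lambda|$, reaching both values at arbitrarily large real
$t$. Rounding these $t$ to integers shows that Lemma~\ref{L:scales} holds with
$|\lambda|$ in place of $M(\lambda)$, except that the equalities in (i) hold
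only up to a bounded factor. Such a factor does not affect \eqref{E:upper} or
\eqref{E:lower}, so Theorem~\ref{T:main} is also true with $|\lambda|$ in
place of $M(\lambda)$.

\section*{AI tools declaration}

This note, including its proof, was written by an AI system.

\end{document}
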